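\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\G}{{\cal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}}
\newcommand{\topic}[1]{\begin{center}{\it #1}\end{center}}
\newcommand{\st}[1]{\par\medskip{\sc #1.}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\bf IT\^O'S EXISTENCE THEOREM\\ IN BOSON AND FILTERED STOCHASTIC CALCULUS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when It\^o's existence and uniqueness theorem holds for quantum
diffusions on multiple symmetric Fock space. The answer is given by a quadratic
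vector field $T$ built from the noise coefficients, which we call the
{\it anomaly}. An equation with Lipschitz coefficients, in any dimension and with
any number of colors, has a unique solution depending stably on the initial point
if and only if $T=0$. For smooth coefficients, an attracting blow-up ray of the
ordinary differential equation $\dot\xi=T(x,\xi)$ excludes existence, whereas a
norm which does not increase along its orbits implies it. For polynomial equations
in noncommuting unknowns, driven by finitely many filtered creation and annihilation
processes, bounded solutions are always unique if and only if no color passes
through its own filter. This holds in the Boolean and $m$-free calculi and fails
in boson calculus.
\end{abstract}

\sect{1. Introduction}

In this paper we study nonlinear equations in the boson calculus of Hudson and
Parthasarathy [H-P] and in the filtered calculus of Lenczewski [L]. The latter
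places the boson, Boolean and $m$-free calculi on one Fock space
$\Gamma(L^2(\R^+,\G))$, where they differ only by their color filters. The
existence theorems of [H-P] and [L] concern linear equations. Classical stochastic
calculus, on the other hand, rests on It\^o's theorem that every equation with
Lipschitz coefficients has a unique solution, which depends in a Lipschitz way on
the initial point. We ask what becomes of this theorem when the noise is quantum.

The basic equation is that of a {\it quantum diffusion} in the sense of Evans and
Hudson [Ev-H],
\[
dX_i=\sum_k\Big(z_i^{(k)}(X)\,dA^{(k)*}+\overline{z_i^{(k)}}(X)\,dA^{(k)}\Big)
+b_i(X)\,dt,\qquad X(0)=x\in\R^d. \tag{1.1}
\]
Here $X_1,\ldots,X_d$ are commuting self-adjoint operators, $k$ runs over the
colors, and the maps $z_i:\R^d\to\G$, $b:\R^d\to\R^d$ are Lipschitz. The It\^o
table is compatible with commutativity of the $X_i$ exactly when the
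{\it structure relation}
\[
\im\la z_i(x),z_j(x)\ra=0 \tag{1.2}
\]
holds, and we always assume it. Real coefficients give the classical equations.
For $\xi\in\R^d$ put $z_\xi=\sum_i\xi_iz_i$ and define the {\it anomaly}
$T=(T_1,\ldots,T_d)$ by
\[
T_l(x,\xi)=\im\la z_\xi(x),\partial_lz_\xi(x)\ra . \tag{1.3}
\]
Formally, it is the rate at which $X$ ceases to commute with its own derivative
with respect to the initial point. For instance, if $Q=A^*+A$ and $P=i(A^*-A)$, the
equation $dX=\sigma(X)dQ+\tau(X)dP$ has the anomaly $(\sigma\tau'-\tau\sigma')\xi^2$.

Our main result (Theorem 4.3) is the following quantum version of It\^o's theorem.
\begin{center}
{\it Equation (1.1) has a unique solution, depending stably on the initial point,\\
if and only if $T=0$ almost everywhere.}
\end{center}
Stability is the exponential Lipschitz estimate of Definition 2.3. No smoothness,
boundedness or ellipticity of the coefficients is needed, and there may be
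infinitely many colors. When $T=0$, the Euler scheme converges strongly with
order $1/2$.

The difficulty is that the vacuum is not a trace, so that
$\|(f(X)-f(X'))\Omega\|$ is not controlled by $\|(X-X')\Omega\|$ and It\^o's
iteration breaks down. We show that $T$ is precisely the error term in a chain
rule in which the derivative of $X$ acts on the vacuum first. We then join two
Euler schemes by a path of intermediate schemes and integrate this chain rule along
the path.

For smooth coefficients we also study existence without stability. It turns out to
depend on the dynamics of $\dot\xi=T(x,\xi)$. Solutions exist if some norm does not
increase along its orbits (Theorem 5.3), and they fail to exist if it has an
attracting blow-up ray (Theorem 5.5). Consequently, $T=0$ is necessary even for bare
existence when $d=1$. It is necessary in every dimension if existence is to survive
multiplication of $z$ by real matrices (Corollary 5.6). In particular, the equation
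$dX=\cos X\,dQ+\sin X\,dP$ has no solution.

Finally, we allow noncommuting unknowns and the filtered noises
$A^{(k,V)*}=A^{(k)*}P^{(V)}$ of [L]. For a finite family of such noises we obtain
the dichotomy (Theorem 6.3)
\begin{center}
$k\notin V$ for all noises -- It\^o's theorem holds in operator norm,\\
$k\in V$ for some noise -- a polynomial equation has a continuum of bounded solutions.
\end{center}
The Boolean calculus and the $m$-free calculi, $m<\infty$, are of the first kind.
Boson calculus is of the second kind.

Let us compare this with earlier work. Evans [Ev] proved existence of quantum
diffusions with bounded structure maps. Unbounded ones were treated by Fagnola and
Sinha [Fa-Si] and by Belton and Wills [Be-W], who need an algebra invariant under
the structure maps together with further estimates, and by Sinha and Goswami [Si-G]
under covariance assumptions. Another method implements the flow by a unitary
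cocycle, see Applebaum [Ap] and Fagnola [Fa]. We know of no earlier theorem under
It\^o's hypothesis for coefficients which cannot be made real. A general sufficient
condition was stated by Das, Goswami and Sinha [D-G-Si], but it does not detect the
anomaly, and we give a counterexample to it in Section 6.

Section 5 uses the chaos formula of Veretennikov and Krylov [V-Kr], and Theorem 5.3
follows the Lyapunov method of Chebotarev and Fagnola [C-Fa]. Explosion is a known
obstruction to unitarity, see [Bh-Si] and [Fa]. The norm estimate of Section 6
extends Belton's estimate for the empty filter [Be]. Its free analogues are due to
K\"ummerer and Speicher [K-Sp] and to Biane and Speicher [Bi-Sp].

We do not treat number processes, and for $d\geq2$ we do not decide bare existence
for every individual anomalous equation.

\sect{2. Definitions and notation}
\topic{Fields and coherent vectors}

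Let $\G$ be a separable Hilbert space with an orthonormal basis $(e_k)$ indexed by
the colors. Scalar products are linear in the second variable. We write
$\Gamma=\Gamma(L^2(\R^+,\G))$, $\Omega$ for the vacuum, $\e(u)$ for exponential
vectors and $\Gamma_I$ for the factor of $\Gamma$ over an interval $I$. The space of
$\G$-valued step functions of compact support is denoted by ${\cal H}_0$. We identify
$h$ with $a^*(h)\Omega$.

Let $\varphi(h)=a^*(h)+a(h)$ be the self-adjoint field, $W(u)$ the Weyl operator and
$\psi(u)=W(u)\Omega=e^{-\|u\|^2/2}\e(u)$. Then
\[
\begin{gathered}
e^{i\varphi(h)}\Omega=\psi(ih),\qquad
e^{i\varphi(h)}h'=\big(a^*(h')+i\la h,h'\ra\big)\psi(ih),\\
W(u)^*\varphi(h)W(u)=\varphi(h)+2\re\la u,h\ra .
\end{gathered}\tag{2.1}
\]
If all $\la h_i,h_j\ra$ are real, the fields $\varphi(h_i)$ commute strongly, and
their vacuum law is centered Gaussian with this covariance.

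A function which is antiholomorphic in $u$ and holomorphic in $v$ is determined by
its values for $u=v$. Hence a bounded operator is determined by its expectations in
the vectors $\psi(u)$, $u\in{\cal H}_0$, and a bounded net of operators converges
weakly as soon as these expectations converge. We call this the
{\it diagonal principle}.

\topic{Quantum diffusions}

Let $z$ and $b$ be globally Lipschitz and satisfy (1.2). For $c,c'\in\G$ put
\[
\begin{gathered}
\delta f=\sum_iz_i\,\partial_if,\qquad
L=\frac12\sum_{i,j}\la z_i,z_j\ra\partial_i\partial_j+\sum_ib_i\partial_i,\\
L^{c,c'}=L+\sum_i\big(\la c,z_i\ra+\la z_i,c'\ra\big)\partial_i .
\end{gathered}
\]

\st{Definition 2.1} A {\it solution} of (1.1) is an adapted, weakly measurable family
$(X_t)_{t\geq0}$ of $d$-tuples of strongly commuting self-adjoint operators on
$\Gamma$ such that
\[
\la\e(u),f(X_t)\e(v)\ra=f(x)e^{\la u,v\ra}
+\int_0^t\la\e(u),(L^{u(s),v(s)}f)(X_s)\e(v)\ra\,ds \tag{2.2}
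\]
for all $f\in C_c^\infty(\R^d)$ and $u,v\in{\cal H}_0$.
\medskip

By the first fundamental lemma [P], this is the Evans--Hudson equation for the
homomorphisms $f\mapsto f(X_t)$. We write $X^x$ to show the initial point.

The anomaly is defined almost everywhere by Rademacher's theorem. Differentiating
(1.2), we see that $\im\la z_i,\partial_lz_j\ra$ is symmetric in $i,j$. Integration
along segments then shows that $T=0$ a.e.\ if and only if
$|\im\la z_i(x),z_j(y)\ra|\leq C|x-y|^2$ for all $i,j,x,y$.

For $u\in{\cal H}_0$ let $Y^u$ be the classical diffusion started at $x$ with the
generator $L^{u(t),u(t)}$. It solves an It\^o equation with the Lipschitz noise
coefficients $\re z^{(k)}$, $\im z^{(k)}$ and the drift $b+2\re\la u(t),z\ra$.

\topic{The Euler scheme}

For an interval $I$ and $y\in\R^d$, the operators $\varphi(\chi_Iz_i(y))$ commute by
(1.2). Denote this $d$-tuple by $\varphi_I(y)$. Given a partition $\pi$ of $[0,t]$
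into intervals $I_j=[t_{j-1},t_j)$, $1\leq j\leq n$, of mesh $|\pi|$, set
$X_0^\pi=x$ and
\[
X^\pi_{t_j}=X^\pi_{t_{j-1}}+|I_j|\,b(X^\pi_{t_{j-1}})+\varphi_{I_j}(X^\pi_{t_{j-1}}).
\]
The right-hand side is the direct integral of the tuples
$y+|I_j|b(y)+\varphi_{I_j}(y)$ on $\Gamma_{I_j}$ over the joint spectral resolution
of $X^\pi_{t_{j-1}}$. It is again a commuting tuple.

Fix $u\in{\cal H}_0$. For a function $g$ of polynomial growth with values in a
separable Hilbert space $K$, define a $\Gamma_I\otimes K$-valued function by
\[
(\Psi_Ig)(y)=g\big(y+\beta_I(y)+\varphi_I(y)\big)\Omega,\qquad
\beta_I(y)=\int_I\big(b(y)+2\re\la u(s),z(y)\ra\big)ds.
\]
By (2.1) and induction,
\[
W(u)^*f(X_t^\pi)\psi(u)=(\Psi_{I_1}\cdots\Psi_{I_n}f)(x). \tag{2.3}
\]

\st{Lemma 2.2} {\it (i) For $f\in C_b(\R^d)$, the operators $f(X^\pi_t)$ converge
weakly, as $|\pi|\to0$, to an operator $\Phi_t(f)=\Phi^x_t(f)$ with
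$\la\psi(u),\Phi_t(f)\psi(u)\ra={\bf E}f(Y_t^u)$. The maps $\Phi_t$ are unital,
completely positive, adapted and weakly continuous in $t$. Equation (2.2) holds with
$\Phi_t(f)$ in place of $f(X_t)$, and it extends to $f\in C_b^\infty$ if the
coefficients are bounded.

(ii) Every solution satisfies $f(X_t)=\Phi_t(f)$. In particular, it is unique.

(iii) If the convergence in (i) is strong for all $f\in C_c^\infty$ and all $t$, then
a solution exists.}

\pf By (2.3), the law of $X_t^\pi$ in $\psi(u)$ is that of the classical Euler scheme
for $Y^u$, so it converges to the law of $Y_t^u$. For $u=v$, equation (2.2) is
Dynkin's formula. Thus (i) follows from the diagonal principle.

If $X$ is a solution, the laws of $X_t$ in $\psi(u)$ solve the forward equation for
$L^{u(t),u(t)}$ on $C_c^\infty$. This equation has only one probability solution when
the martingale problem is well posed ([Et-K], Proposition 4.9.19, applied on each
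interval where $u$ is constant). Hence they are the laws of $Y_t^u$, which gives (ii).

Under the assumption of (iii), $\Phi_t$ is a $*$-homomorphism on $C_0(\R^d)$. It is
nondegenerate, since $\la\psi(u),\Phi_t(f_n)\psi(u)\ra\to1$ when $f_n\uparrow1$.
Therefore it is the functional calculus of a commuting tuple $X_t$.\qed

\topic{Stability}

If $F:\R^N\to K$ is locally Lipschitz, we denote by $dF(w):\C^N\to K$ the complex
linear extension of its derivative, which exists a.e., and we put
$\|F\|_L={\rm ess\,sup}\,\|dF(w)\|$. This number lies between the Lipschitz constant
of $F$ and $\sqrt2$ times that constant.

\st{Definition 2.3} Equation (1.1) is {\it stably solvable} if it has a solution
$X^x$ for every $x$, and there is a constant $\kappa$ such that
\[
\|\,x\mapsto f(X_t^x)\Omega\,\|_L\leq e^{\kappa t}\|f\|_L
\]
for all $t\geq0$, all $n$ and all bounded Lipschitz $f:\R^d\to\C^n$.
\medskip

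This is the counterpart of the classical estimate
${\bf E}|X_t^x-X_t^y|^2\leq e^{2\kappa t}|x-y|^2$.

\sect{3. The chain rule}

In this section $N\geq d$. We regard $\R^d$ as the first $d$ coordinates of $\R^N$
and put $z_\alpha=0$ for $\alpha>d$. The interval $I$ may be empty.

\st{Lemma 3.1} {\it Let $g\in C_c^\infty(\R^N,K)$. The function
$G(w,y)=g(w+\varphi_I(y))\Omega$ is locally Lipschitz. If $z$ is differentiable at
$y$ and $T(y,\cdot)=0$, then $G$ is differentiable at $(w,y)$ for all $w$, and}
\[
dG(w,y)(v,v')=\sum_\alpha(\partial_\alpha g)(w+\varphi_I(y))
\big(v_\alpha\Omega+\chi_I\,dz_\alpha(y)v'\big). \tag{3.1}
\]

\pf The map $h\mapsto e^{i\varphi(h)}\Omega=e^{-\|h\|^2/2}\e(ih)$ is smooth. By (2.1),
its derivative in the direction $h'$ is
\[
\big(ia^*(h')-\re\la h,h'\ra\big)\psi(ih)
=ie^{i\varphi(h)}\big(h'+\im\la h,h'\ra\,\Omega\big).
\]
For $h=\chi_Iz_\xi(y)$ and $h'=\chi_I\partial_lz_\xi(y)$ we have
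$\im\la h,h'\ra=|I|\,T_l(y,\xi)=0$. This proves (3.1) for $g(w)=e^{i\xi\cdot w}$ and
real directions. Both sides are complex linear in $(v,v')$. The same formula shows
that the local Lipschitz constants of $G$ grow polynomially in $\xi$. The general
case follows by Fourier inversion and dominated convergence.\qed

Let $\Theta$ be a continuous function of polynomial growth from $\R^N$ to positive
semidefinite $N\times N$ matrices. We say that $g:\R^N\to K$ is {\it dominated by}
$\Theta$ if it is locally Lipschitz and $\|dg(w)v\|^2\leq\la v,\Theta(w)v\ra$ for
a.e.\ $w$ and all $v\in\C^N$.

\st{Lemma 3.2} {\it Assume that $T=0$ a.e. Let $q:\R^N\to\R^N$ be locally Lipschitz,
let $p:\R^N\to\R^d$ be a smooth submersion, and put $Z_w=q(w)+\varphi_I(p(w))$. If $g$
is dominated by $\Theta$, then $F(w)=g(Z_w)\Omega$ is locally Lipschitz and, for a.e.\
$w$ and all $v\in\C^N$,
\[
\|dF(w)v\|^2\leq\sum_{\alpha,\alpha'}
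\la\eta_\alpha,\Theta_{\alpha\alpha'}(Z_w)\eta_{\alpha'}\ra, \tag{3.2}
\]
where $\eta_\alpha=(dq(w)v)_\alpha\Omega+\chi_I\,d(z_\alpha\circ p)(w)v$.}

\pf First let $g\in C_c^\infty$. Preimages of null sets under $p$ are null, so
Lemma 3.1 gives $dF(w)v=\sum_\alpha(\partial_\alpha g)(Z_w)\eta_\alpha$ for a.e.\ $w$.
The squared norm of this vector is the right-hand side of (3.2) with $\Theta$ replaced
by the matrix $(\la\partial_\alpha g,\partial_{\alpha'}g\ra)$. This matrix is pointwise
at most $\Theta$.

In general, let $g_n=\zeta(\cdot/n)(g*\rho_n)$, where $\rho_n$ are mollifiers and
$\zeta\in C_c^\infty$ equals $1$ on the unit ball. By Jensen's inequality, $g*\rho_n$
is dominated by $\Theta*\rho_n$. Thus $g_n$ is dominated by some $\Theta_n$, where
$g_n\to g$ and $\Theta_n\to\Theta$ locally uniformly, with a common polynomial bound.
The vectors $\eta_\alpha$ have at most one particle, so all moments of $Z_w$ in these
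vectors are locally essentially bounded in $w$. It follows that $F_n\to F$, and that
the right-hand sides of (3.2) converge, locally uniformly outside a null set. Hence
the $F_n$ are locally uniformly Lipschitz and $dF_n\,v\to dF\,v$ weakly in
$L^2_{\rm loc}$. Weak lower semicontinuity of the norm gives (3.2) for a countable
dense set of $v$, and then for all $v$.\qed

\sect{4. The quantum It\^o theorem}

Fix $u\in{\cal H}_0$ and choose $M$ such that $\|z\|_L\leq M$, where $z$ is viewed as
a map into $\G^d$, and $\|\beta_I\|_L\leq M|I|$ for all $I$.

\st{Proposition 4.1} {\it Assume that $T=0$ a.e. Let $f$ be bounded and Lipschitz, let
$\pi$ be a partition of $[0,t]$ with $|\pi|\leq1$, and let $\pi'$ be a refinement of
$\pi$. Then
\[
\|(f(X_t^\pi)-f(X_t^{\pi'}))\psi(u)\|\leq C(1+|x|)\,\|f\|_L\,|\pi|^{1/2},
\]
where $C$ depends only on $t$, $u$ and the coefficients.}

\pf We use the variables $w=(y,r,\theta)\in\R^d\times\R^d\times\R$. Here $y$ is the
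current position, $r$ is the position recorded at the last point of $\pi$, and
$\theta$ is a parameter. The coefficients will be evaluated at
\[
p(w)=r+(y-r)\sin^2\theta .
\]
The map $p$ is a submersion. For an interval $I$ of $\pi'$ define
\[
(S_Ig)(w)=g\big(y+\beta_I(p(w))+\varphi_I(p(w)),\,r,\,\theta\big)\Omega,\qquad
(Rg)(w)=g(y,y,\theta).
\]
Write the operators $S_I$ from left to right in chronological order, and insert $R$ at
the beginning of each interval of $\pi$. Applying this product to the function $f(y)$
we obtain a function $F(y,\theta)$.

For $\sin^2\theta=1$ we have $p=y$, so $F(x,\theta)$ is the vector (2.3) for $\pi'$.
For $\theta=0$ we have $p=r$. Since $\beta_I(r)$ and $\varphi_I(r)$ are additive in
$I$, the vector $F(x,0)$ is (2.3) for $\pi$. It therefore suffices to estimate
$\partial_\theta F$.

We write $[a,a',\gamma]$ for the form $a|v|^2+a'|v'|^2+\gamma(w)|\tau|^2$ in the
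direction ${\bf v}=(v,v',\tau)$, where $a,a'$ are constants. Let $h=|I|\leq1$. We have
\[
|dp\,{\bf v}|^2\leq3\big(|v|^2+|v'|^2+|y-r|^2|\tau|^2\big).
\]
Hence, with $c=1+9M^2$, the first $d$ vectors in Lemma 3.2 satisfy
\begin{align*}
\sum_{i\leq d}\|\eta_i\|^2
&=|v+d\beta_I\,dp\,{\bf v}|^2+h\|dz\,dp\,{\bf v}\|^2
\leq(1+h)|v|^2+3M^2h\,|dp\,{\bf v}|^2\\
&\leq|v|^2+ch\big(|v|^2+|v'|^2+|y-r|^2|\tau|^2\big).
\end{align*}
The remaining vectors are $v_i'\Omega$ and $\tau\Omega$. Suppose that $g$ is dominated
by $[a,a',\gamma]$. By Lemma 3.2, $S_Ig$ is dominated by
\[
\big[\,a+cha,\;\;a'+cha,\;\;\la\Omega,S_I\gamma\ra+cha\,|y-r|^2\,\big].
\]
By the same lemma with empty $I$, the function $Rg$ is dominated by $[a+a',0,R\gamma]$.

We start from $[\|f\|_L^2,0,0]$, so that $a+a'\leq e^{2ct}\|f\|_L^2$ at all stages.
The maps $\gamma\mapsto\la\Omega,S_I\gamma\ra$ and $R$ are transition operators of a
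classical Markov chain. Let $(y_I,r_I)$ be its state just before the step $I$, when it
starts from $y=x$ with the parameter $\theta$. The recursion gives
\[
\|\partial_\theta F(x,\theta)\|^2\leq
c\,e^{2ct}\|f\|_L^2\sum_{I\in\pi'}|I|\;{\bf E}|y_I-r_I|^2
\quad\mbox{for a.e. }(x,\theta).
\]
In the step $I$ the chain moves by $\beta_I(p)$ plus a conditionally centered Gaussian
vector of variance $|I|\,\|z(p)\|^2$, and $|p|\leq\max(|y_I|,|r_I|)$. Linear growth
and the discrete Gronwall inequality give ${\bf E}|y_I|^2\leq C(1+|x|^2)$, uniformly
in $\theta$ and the partitions. Since $y_I-r_I$ is a sum of such moves over a time at
most $|\pi|$, we get ${\bf E}|y_I-r_I|^2\leq C(1+|x|^2)|\pi|$. Integration in $\theta$
proves the claim for a.e.\ $x$, and continuity of $F$ extends it to all $x$.\qed

\st{Proposition 4.2} {\it If (1.1) is stably solvable, then $T=0$ a.e.}

\pf Fix a ball $B$ and $\xi\neq0$. Let $\Pi$ be the orthogonal projection onto
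$\xi^\perp$, and put
\[
f_0(x)=\big(|\xi|^{-1}e^{i\xi\cdot x},\,\Pi x\big)\in\C^{1+d}.
\]
Each $df_0(x)$ is an isometry. Let $f=f_0\circ\rho$, where
$\rho\in C_c^\infty(\R^d,\R^d)$ is the identity on $B$ and $\|d\rho\|\leq1$. Then
$\|f\|_L\leq1$, and $f$ is constant outside a compact set.

Let $m_t(x)\Omega+\chi_{[0,t]}n_t(x)$ be the projection of $f(X_t^x)\Omega$ onto
$(\C\Omega\oplus\chi_{[0,t]}\G)\otimes\C^{1+d}$. Stability gives
\[
\|\partial_lm_t\|^2+t\|\partial_ln_t\|^2\leq e^{2\kappa t}\quad\mbox{a.e.} \tag{4.1}
\]
Put $v=0$ and $u=\lambda\chi_{[0,t]}c$ in (2.2), and compare the terms of order $0$
and $1$ in $\lambda\in\R$. We obtain
\[
m_t=f+\int_0^t{\bf E}(Lf)(Y_s^0)\,ds,\qquad
n_t=\frac1t\int_0^t{\bf E}(\delta f)(Y_s^0)\,ds+O(\sqrt t).
\]
Thus $(m_t-f)/t\to Lf$ and $n_t\to\delta f$ pointwise and boundedly as $t\to0$, and
their derivatives converge as distributions.

On $B$ we have $\|\partial_lf\|=1$. For every smooth $\G\otimes\C^{1+d}$-valued
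function $g$, inequality (4.1) therefore implies
\[
2\re\Big\la\partial_lf,\partial_l\frac{m_t-f}{t}\Big\ra
+2\re\la g,\partial_ln_t\ra-\|g\|^2\leq\frac{e^{2\kappa t}-1}{t}\quad\mbox{on }B.
\]
Let $t\to0$ in the sense of distributions, and then let $g$ approach
$\partial_l\delta f$ in $L^2(B)$. This gives
\[
2\re\la\partial_lf,\partial_lLf\ra+\|\partial_l\delta f\|^2\leq2\kappa
\quad\mbox{a.e. on }B. \tag{4.2}
\]
The component $\Pi x$ contributes a term bounded independently of $\xi$. For
$\phi(x)=e^{i\xi\cdot x}$ we have $L\phi=(-\frac12\|z_\xi\|^2+ib\cdot\xi)\phi$ and
$\delta\phi=iz_\xi\phi$, whence
\begin{align*}
2\re\la\partial_l\phi,\partial_lL\phi\ra&=-\xi_l^2\|z_\xi\|^2+2\xi_l\,\partial_lb\cdot\xi,\\
\|\partial_l\delta\phi\|^2&=\xi_l^2\|z_\xi\|^2+\|\partial_lz_\xi\|^2+2\xi_lT_l(x,\xi).
\end{align*}
Thus (4.2) yields $\xi_lT_l(x,\xi)\leq C|\xi|^2$ for a.e.\ $x$ and all rational $\xi$.
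The left-hand side is a homogeneous cubic polynomial in $\xi$, so it vanishes
identically.\qed

\st{Theorem 4.3} ({\sc Quantum It\^o Theorem}) {\it Let $z$ and $b$ be Lipschitz and
satisfy (1.2). Equation (1.1) is stably solvable if and only if $T(x,\cdot)=0$ for
almost every $x$. In that case the solution is unique for every $x$, its law in
$\psi(u)$ at time $t$ is that of $Y_t^u$, and
\[
\|(f(X_t^\pi)-f(X_t))\psi(u)\|\leq C(1+|x|)\,\|f\|_L\,|\pi|^{1/2}
\]
for all bounded Lipschitz $f$ and $|\pi|\leq1$, with $C$ as in Proposition 4.1.}

\pf Necessity is Proposition 4.2. Let $T=0$ a.e. Any two partitions have a common
refinement and the vectors $\psi(u)$ are total, so $f(X_t^\pi)$ converges strongly by
Proposition 4.1, at the stated rate. Lemma 2.2 gives existence, uniqueness and the law.

To prove stability, take $u=0$ and apply Lemma 3.2 with $N=d$, $p(w)=w$,
$q(w)=w+\beta_I(w)$ and $\Theta=\|g\|_L^2\cdot1$. We get
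\[
\|\Psi_Ig\|_L^2\leq\big((1+M|I|)^2+M^2|I|\big)\|g\|_L^2\leq e^{2\kappa|I|}\|g\|_L^2,
\qquad\kappa=M+M^2/2 .
\]
By (2.3), the estimate of Definition 2.3 holds for $X^\pi$. It passes to the pointwise
limit by weak lower semicontinuity.\qed

{\it Example 1.} If all $z_i^{(k)}$ are real, then $T=0$ and we recover It\^o's theorem.

\medskip
{\it Example 2.} Let $d=1$, $b=0$ and $z(x)=(\sqrt2\,e^{ix}e_1+e^{-2ix}e_2)/\sqrt3$.
The contributions of the two colors to $T$ cancel, so the equation is stably solvable.
However,
\[
3\im\la z(x),z(x+r)\ra=2\sin r-\sin2r
\]
does not vanish identically. Hence no change of basis in $\G$ makes the coefficients
real. More generally, for $d=1$ the theorem applies to every Lipschitz curve $z$ in
$\G$ whose radius vector sweeps out zero symplectic area.

\sect{5. Anomalous equations}

In this section $z$ and $b$ are smooth and bounded together with all their derivatives.
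Fix $u\in{\cal H}_0$, write $L_s=L^{u(s),u(s)}$, and let $P_{s,t}$ be the transition
operators of $Y^u$. By smooth dependence of classical solutions on the initial point
[Ku], they preserve $C_b^\infty$ and the Schwartz space, also for Hilbert space valued
functions. In both spaces $\partial_sP_{s,t}f=-L_sP_{s,t}f$ away from the jumps of $u$.
We identify the $n$-particle space with the $\G^{\otimes n}$-valued $L^2$-functions of
$s_1<\ldots<s_n$.

\st{Lemma 5.1} {\it For $f\in C_b^\infty$, the $n$-particle component of
$W(u)^*\Phi_t^x(f)\psi(u)$ is}
\[
(P_{0,s_1}\delta P_{s_1,s_2}\delta\cdots\delta P_{s_n,t}f)(x),\qquad
0<s_1<\ldots<s_n<t. \tag{5.1}
\]

\pf The operator $\Phi'_t(f)=W(u)^*\Phi_t(f)W(u)$ has the expectation
${\bf E}f(Y_t^{u+v})$ in $\psi(v)$. As in Lemma 2.2, it satisfies (2.2) with $L_s$ in
place of $L$. Differentiating $s\mapsto\la\e(v),\Phi_s'(P_{s,t}f)\Omega\ra$ we find
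\[
\la\e(v),\Phi_t'(f)\Omega\ra=P_{0,t}f(x)
+\int_0^t\big\la\e(v),\Phi_s'\big(\la v(s),\delta P_{s,t}f\ra\big)\Omega\big\ra ds .
\]
Comparison of the terms of degree $n$ in $v$ gives (5.1) by induction.\qed

We use pseudodifferential operators with symbols in the standard classes $S^m$, uniform
in $x$ ([Ho], Section 18.1), and we write $B[f]=\la f,Bf\ra_{L^2(\R^d)}$. For vector
valued $f$, the operator $B$ acts on each component. We need the {\it sharp G\aa rding
inequality} ([Ho], Theorem 18.1.14): if a symmetric operator $B$ of order $2m+1$ has a
nonpositive principal symbol, then $B[f]\leq C\|f\|^2_{H^m}$. Define
\[
{\cal L}B=L_s^*B+BL_s+\delta^*B\delta .
\]
We suppress $s$, since $L_s$ takes only finitely many values.

\st{Lemma 5.2} {\it If $B$ is symmetric, of order $m$ and has the real principal symbol
$\sigma$, then ${\cal L}B$ is of order $m+1$ and has the principal symbol
$T\cdot\partial_\xi\sigma$. Moreover, ${\cal L}1$ is bounded.}

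\pf By (1.2), $L_s=-\frac12\delta^*\delta+Z$, where $Z$ is a real vector field. The
operator $Z^*B+BZ$ is of order $m$. The rest of ${\cal L}B$ is the symmetric part of
$\delta^*(B\delta-\delta B)$. This operator vanishes for $B=1$, and in general it has
the principal symbol
\[
-i\sum_l\big(\la z_\xi,\partial_lz_\xi\ra\,\partial_{\xi_l}\sigma
-\la z_\xi,z_l\ra\,\partial_{x_l}\sigma\big).
\]
By (1.2) and (1.3), its real part is $T\cdot\partial_\xi\sigma$.\qed

Fix $t$ and a Schwartz function $f$. For $0\leq\tau\leq t$ put
$B_0(\tau)=B[P_{t-\tau,t}f]$ and
\[
B_n(\tau)=\int_{t-\tau<s_1<\ldots<s_n<t}
B[P_{t-\tau,s_1}\delta P_{s_1,s_2}\cdots\delta P_{s_n,t}f]\,ds .
\]
Differentiation gives $B_n'=(L^*_{t-\tau}B+BL_{t-\tau})_n+(\delta^*B\delta)_{n-1}$,
where the last term is absent for $n=0$. Fix an integer $\nu$ and let
$\la B\ra_\tau=\sum_{n\leq\nu}B_n(\tau)$. This is a positive linear functional of $B$.
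If $B\geq0$, then $(\delta^*B\delta)_\nu\geq0$, and therefore
\[
0\leq\la B\ra_\tau\leq B[f]+\int_0^\tau\la{\cal L}B\ra_s\,ds. \tag{5.2}
\]
All constants below are independent of $\nu$.

\st{Theorem 5.3} {\it Let $p(x,\xi)\geq|\xi|$ be positively homogeneous of degree one in
$\xi$, and smooth with bounded derivatives on $|\xi|=1$. If
$T\cdot\partial_\xi p\leq0$, then (1.1) has a unique solution for every $x$.}

\pf Let $J$ have the principal symbol $p^{d+1}$ and let $\Lambda=J^*J+1$. By ellipticity,
$\Lambda[g]$ is equivalent to $\|g\|^2_{H^{d+1}}$. By Lemma 5.2 and the sharp G\aa rding
inequality, ${\cal L}\Lambda\leq C\Lambda$. Let $f\in C_c^\infty$. From (5.2) and
Gronwall's inequality we get
\[
\sum_{n\geq0}\Lambda_n(\tau)\leq e^{C\tau}\Lambda[f]. \tag{5.3}
\]
Since $L_s|g|^2-2\re\bar gL_sg=\|\delta g\|^2$, we have
\[
P_{0,t}|f|^2=|P_{0,t}f|^2+\int_0^tP_{0,s}\|\delta P_{s,t}f\|^2ds.
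\]
Iterating this identity, we write $P_{0,t}|f|^2(x)$ as the sum of the squared norms of
the kernels (5.1) with $n\leq\nu$, plus the remainder
\[
\int_{0<s_0<\ldots<s_\nu<t}
P_{0,s_0}\|\delta P_{s_0,s_1}\delta\cdots\delta P_{s_\nu,t}f\|^2(x)\,ds .
\]
By Sobolev's inequality, $\sup\|\delta g\|^2\leq C\Lambda[g]$. Hence the remainder is at
most $C\int_0^t\Lambda_\nu(\tau)d\tau$, which tends to zero by (5.3). By Lemma 5.1,
\[
\|\Phi_t(f)\psi(u)\|^2=P_{0,t}|f|^2(x)=\lim_{|\pi|\to0}\|f(X_t^\pi)\psi(u)\|^2 .
\]
As $u$ is arbitrary, the convergence in Lemma 2.2 is strong.\qed

\st{Definition 5.4} A unit vector $\omega$ spans an {\it attracting blow-up ray} at $x_0$
if $T(x_0,\omega)=\mu\omega$ with $\mu>0$, and all eigenvalues of the map induced by
$\partial_\xi T(x_0,\omega)$ on $\R^d/\R\omega$ have real parts smaller than $\mu$.
\medskip

Then $\omega/(1-\mu t)$ solves $\dot\xi=T(x_0,\xi)$, and $\omega$ is a linearly stable
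equilibrium of the projected field $T-(\xi\cdot T)\xi$ on the unit sphere.

\st{Theorem 5.5} {\it If there is an attracting blow-up ray at some point, then the set of
$x$ for which (1.1) has no solution is not Lebesgue null.}

\pf Let $\ell$ be a strict local Lyapunov function for the projected field at $x_0$, with
$\ell(\omega)=0$. Let $\vartheta$ be a smooth nonincreasing function of $\ell$, equal to
$1$ for $\ell\leq\epsilon$ and to $0$ for $\ell\geq2\epsilon$. Extend it by zero to the
sphere, and then as a homogeneous function of degree zero. If $d=1$, take for $\vartheta$
the indicator of the ray. For small $\epsilon$, compactness gives $c>0$ and a
neighborhood of $x_0$ on which
\[
T\cdot\partial_\xi\vartheta\geq0,\qquad\mbox{and}\qquad
\xi\cdot T\geq c|\xi|^3\;\mbox{ for }\xi\in{\rm supp}\,\vartheta .
\]
Choose a smooth $0\leq\zeta\leq1$, compactly supported in this neighborhood and equal to
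$1$ near $x_0$. Let $J$ have the principal symbol $\alpha=1-\zeta(x)\vartheta(\xi)$, and
put
\[
B=J^*J,\qquad N=(1-\Delta)^{-1/2}.
\]
We take $u=0$. The principal symbol of ${\cal L}B$ is
$-2\alpha\zeta\,T\cdot\partial_\xi\vartheta\leq0$. The operator ${\cal L}N$ is of order
zero, and its principal symbol $-\xi\cdot T/|\xi|^3$ is at most $-c$ wherever $\alpha<1$.
Hence it is everywhere at most $-c+C\alpha^2$. The sharp G\aa rding inequality gives
\[
{\cal L}B\leq C,\qquad{\cal L}N\leq-c+CB+CN. \tag{5.4}
\]

Take $f=e^{i\lambda\omega\cdot x}g(x)$, where $g\in C_c^\infty$ is supported in
$\{\zeta=1\}$ and $\|g\|_2=1$. As $\lambda\to\infty$, we have $N[f]\to0$ and
$B[f]\to\int\alpha(x,\omega)^2|g|^2=0$. Let $\tau\leq t\leq1$. Applying (5.2) to $1$, $B$
and $N$ we obtain
\[
\la1\ra_\tau\leq C,\qquad\la B\ra_\tau+\la N\ra_\tau\leq o(1)+C\tau .
\]
Now apply (5.2) to $N$ once more, using the second inequality in (5.4). This gives
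\[
c\int_0^t\la1\ra_\tau\,d\tau\leq o(1)+Ct^2 . \tag{5.5}
\]
As $\nu\to\infty$, the numbers $\la1\ra_\tau$ increase to
$\int\|\Phi^x_\tau(f)\Omega\|^2dx$, by Lemma 5.1. If solutions existed for a.e.\ $x$,
this integral would equal $\int P_{0,\tau}|f|^2dx$. The latter is at least $e^{-C\tau}$,
because $L^*1$ is bounded. Letting $\lambda\to\infty$ in (5.5), we would get
$ce^{-C}t\leq Ct^2$ for all small $t$, which is impossible.\qed

\st{Corollary 5.6} {\it (i) If $d=1$, then (1.1) has a solution for every $x$ if and only
if $T=0$.

(ii) For any $d$, the equations with the coefficients $z^\sigma_\xi=z_{\sigma\xi}$ have
solutions for every $x$ and every real $d\times d$ matrix $\sigma$ if and only if $T=0$.}

\pf The anomaly of $z^\sigma$ is $T(x,\sigma\xi)$, so sufficiency follows from
Theorem 4.3. If $d=1$ and $T(x_0,\cdot)\neq0$, one of the vectors $\pm1$ spans an
attracting blow-up ray. In general, if $n=T(x_0,\xi_0)\neq0$, take
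$\sigma\xi=(n\cdot\xi)\xi_0$. The new anomaly at $x_0$ is $(n\cdot\xi)^2n$. For
$\omega=n/|n|$ we have $\mu=|n|^3$, and the induced map on $\R^d/\R\omega$ is zero.\qed

{\it Example 3.} For $v_k,n_k\in\R^d$ let $b=0$ and
$z_\xi(x)=\sum_{k\leq m}(v_k\cdot\xi)e^{in_k\cdot x}e_k$. Then $L$ generates a Brownian
motion and $T(x,\xi)=\sum_k(v_k\cdot\xi)^2n_k$. Thus every homogeneous quadratic vector
field is an anomaly. The field $\xi_1(-\xi_2,\xi_1)$ preserves $|\xi|$, so its equation is
solvable for every $x$, but not stably solvable. Hence stability cannot be omitted from
Theorem 4.3 when $d\geq2$.

\sect{6. Filtered equations}

We now allow bounded noncommuting unknowns on $h_0\otimes\Gamma$, where $h_0$ is a
separable initial space and the set of colors is ${\bf N}$. Following [L], for
$V\subseteq{\bf N}$ let $P^{(V)}$ be the projection onto the vectors all of whose
particles have colors in $V$. Put $A^{(k,V)*}=A^{(k)*}P^{(V)}$ and
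$A^{(k,V)}=P^{(V)}A^{(k)}$.

Fix a finite set ${\cal N}$ of pairs $(k,V)$. Let ${\cal P}_0$ be a finite family of
filters, closed under intersections, which contains ${\bf N}$ and these $V$. Denote by
${\cal A}_t$ the algebra of operators
\[
F=\sum_{D\in{\cal P}_0}\widetilde F_D\otimes P^{(D)}\quad\mbox{on}\quad
(h_0\otimes\Gamma_{[0,t)})\otimes\Gamma_{[t,\infty)},
\]
with bounded $\widetilde F_D$. These algebras increase with $t$. The projections
$P^{(D)}$ are linearly independent, so $\|\widetilde F_D\|\leq C\|F\|$, where $C$ depends
only on ${\cal P}_0$. If $F$ and $G$ have the single filters $D$ and $E$, the filtered
integral is given by ([L], Lemma 4.2)
\[
\Big\la x,\int_0^tF\,dA^{(k,V)*}G\;y\Big\ra
={\bf 1}_D(k)\int_0^t\overline{u^{(k)}(s)}\,\la x,F_sP^{(V)}G_sy\ra\,ds \tag{6.1}
\]
for $x=w\e(u)$ and $y=w'\e(v)$. We use the bilinear extension of (6.1) for all locally
bounded measurable $F_s,G_s\in{\cal A}_s$. Annihilation integrals are the adjoints of
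these.

\st{Lemma 6.1} {\it If $k\notin V$, the integral belongs to ${\cal A}_t$ and}
\[
\Big\|\int_0^tF\,dA^{(k,V)*}G\Big\|^2\leq C\int_0^t\|F_s\|^2\|G_s\|^2ds .
\]

\pf It is enough to treat single filters. For $x=w\e(u)$ put
\[
\nabla_sx=u^{(k)}(s)\,w\,\e\big(u-\chi_{[s,\infty)}u^{(k)}e_k\big).
\]
This operation removes the last particle of color $k$. Integrating the derivative of
$s\mapsto\exp(\la u,v\ra-\int_s^\infty\overline{u^{(k)}}v^{(k)})$, we get
\[
\int_0^\infty\la\nabla_sx,\nabla_sy\ra\,ds=\la x,(1-P^{({\bf N}\setminus\{k\})})y\ra .
\]
Thus $\nabla$ extends to a contraction into $L^2(\R^+,h_0\otimes\Gamma)$. Since
$k\notin V$, vectors in the range of $F_sP^{(V)}G_s$ have no particles of color $k$ after
time $s$. Hence the integrand in (6.1) equals $\la\nabla_sx,F_sP^{(V)}G_sy\ra$, and the
estimate follows from the Cauchy--Schwarz inequality. By (6.1), the integral acts on
$\Gamma_{[t,\infty)}$ as $P^{(D\cap V\cap E)}$.\qed

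In boson calculus the anomaly produces the opposite behavior.

\st{Proposition 6.2} {\it The one-color Riccati equation
\[
dU=dA^*-U^2dA-\tfrac12U\,dt,\qquad U(0)=1, \tag{6.2}
\]
has an adapted solution such that $U(t)$ is a non-unitary isometry for all $t>0$. The
projection $E=1-UU^*$ satisfies}
\[
dE=-EU^*dA^*-UE\,dA+UEU^*dt,\qquad E(0)=0. \tag{6.3}
\]

\pf Apply Lemma 2.2 with $d=1$, $z(y)=ie^{iy}$, $b=0$ and $x=0$. For $f_n(y)=e^{-iny}$,
$n\in{\bf Z}$, the contractions $U_n(t)=\Phi_t(f_n)$ satisfy $U_0=1$, $U_{-n}=U_n^*$ and
\[
dU_n=nU_{n-1}dA^*-nU_{n+1}dA-\tfrac12n^2U_n\,dt. \tag{6.4}
\]
Fix $u\in{\cal H}_0$ and let $K=\sup|u|$. By complete positivity, the matrix
\[
D_{mn}=\la\psi(u),(U_{n-m}-U_m^*U_n)\psi(u)\ra
\]
is positive semidefinite. Its diagonal entries $d_n=1-\|U_n\psi(u)\|^2$ lie in $[0,1]$,
they vanish at $t=0$, and $d_0\equiv0$. The second fundamental lemma [P] gives, for
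$n\geq1$,
\begin{align*}
d_n'&=n^2(d_{n-1}-d_n)+2n\re\big(\bar uD_{n,n-1}-uD_{n,n+1}\big)\\
&\leq n^2(d_{n-1}-d_n)+Kn(d_{n-1}+2d_n+d_{n+1})=:({\cal M}d)_n .
\end{align*}
Let $w_n=n^p$ with an integer $p>4K$. Then $({\cal M}w)_n=(4K-p)n^{p+1}+O(n^p)$, so
$({\cal M}w)_n<Cw_n$ for some $C>0$ and all $n\geq1$. The inequality
$d_n(t)<\epsilon e^{Ct}w_n$ holds at $t=0$, and at all times if $n$ is large. The
off-diagonal coefficients of ${\cal M}$ are nonnegative, so there can be no first time at
which it fails for some $n\geq1$. Letting $\epsilon\to0$ we get $d_1=0$, and consequently
$D_{-1,1}=0$.

By the diagonal principle, $U=U_1$ is an isometry and $U_2=U^2$. Thus (6.4) for $n=1$ is
(6.2), and the It\^o product formula gives (6.3).

Finally, $\delta f_{-n}=-nf_{-n-1}$ and $Lf_{-n}=-\frac12n^2f_{-n}$. By Lemma 5.1, the
squared norm of the $m$-particle component of $U(t)^*\Omega=\Phi_t(f_{-1})\Omega$ is the
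probability that a birth process with the rates $1^2,2^2,3^2,\ldots$ makes exactly $m$
jumps in time $t$. This process explodes before any $t>0$ with positive probability.
Therefore $\|U(t)^*\Omega\|<1$.\qed

Consider systems of the form
\[
dX_j=\sum_rF_{jr}(X)\,dM_r\,G_{jr}(X),\qquad X(0)\in{\cal A}_0^n, \tag{6.5}
\]
where the sum is finite and each $M_r$ is the time, $A^{(k,V)*}$ or $A^{(k,V)}$ with
$(k,V)\in{\cal N}$. We assume that the coefficients send ${\cal A}_t^n$ into ${\cal A}_t$
for all $t$ and are Lipschitz in operator norm on bounded sets. This is the case for all
$*$-polynomials. A {\it bounded solution} is a measurable process
$X(t)\in{\cal A}_t^n$, locally bounded in norm, for which the integrands are measurable
and (6.5) holds.

\st{Theorem 6.3} {\it (i) If $k\notin V$ for all $(k,V)\in{\cal N}$, then every system
(6.5) has a unique maximal bounded solution. It is norm continuous, and it is defined for
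all $t$ if the coefficients are bounded.

(ii) If $k\in V$ for some $(k,V)\in{\cal N}$, then there is a system (6.5) with
$*$-polynomial coefficients which has a continuum of global bounded solutions with the
same initial value.}

\pf (i) By Lemma 6.1, the right-hand side of the integrated equation sends locally bounded
processes to norm continuous ones. Denote it by ${\cal I}(X)$. If $X,X'$ take values in a
fixed ball and $t$ stays in a fixed bounded interval, the same lemma gives
\[
\|{\cal I}(X)(t)-{\cal I}(X')(t)\|^2\leq C\int_0^t\|X(s)-X'(s)\|^2ds .
\]
Picard iteration gives a solution which can be continued as long as it stays bounded, and
Gronwall's inequality gives uniqueness. For bounded coefficients, Lemma 6.1 excludes
blow-up.

(ii) Let $U,E$ be the processes of Proposition 6.2 in the color $k$. Equation (6.3) is
linear and homogeneous in $E$, so $(U,cE)$ solves (6.2)--(6.3) for every $c\in\C$. Since
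$k\in V$, the projection $P^{(V)}$ commutes with $U$, $E$ and $A^{(k)}$. By (6.1), the
pairs $(P^{(V)}U,cP^{(V)}E)$ solve the same system with $A^{(k,V)}$ in place of $A$. They
are all different, and they have the initial value $(P^{(V)},0)$.\qed

The $m$-free creation processes of [L] are linear combinations of the $A^{(k,V)*}$ with
$k\leq m$ and $V\subseteq\{1,\ldots,k-1\}$. Hence (i) applies to them for every finite $m$.

\medskip
{\it Remark.} The main theorem of [D-G-Si] asserts that a completely positive cocycle
satisfying the structure relations is homomorphic, provided that its vacuum semigroup is
analytic on the $L^2$-space of a subinvariant trace, with the domain algebra as a core,
and its associated semigroups have $L^1$-norms at most $e^{Mt}$ (hypotheses A(1)--A(3) and
A(4)$'$ there).

Take $z(y)=ie^{iy}$ and $j_t(f)(x)=\Phi_t^x(f)$ on the continuous functions on the circle.
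By (2.2), this is a cocycle, and its associated semigroups are generated, up to constants,
by $L^{c,c'}=\frac12\partial^2+(\beta_1+i\beta_2)\partial$, where $\beta_1,\beta_2$ are
real trigonometric polynomials. The vacuum semigroup is the heat semigroup. Up to a bounded
potential,
\[
L^{c,c'}=\tfrac12(\partial+i\beta_2)^2+\beta_1(\partial+i\beta_2),
\]
so the Feynman--Kac--It\^o formula gives the $L^1$-bound. Thus the hypotheses hold, but
$j_t$ is not a homomorphism, by Proposition 6.2.

The proof in [D-G-Si] relies on a lemma (the last one in Section 2 of the arXiv version)
stating that $(A+B)(D)$ is total whenever $D$ and $A(D)$ are total and $\|Bx\|<\|Ax\|$ on
$D$. This fails for the standard basis $D$ of $\C^2$, with $A=1$ and $-B$ the orthogonal
projection onto $\C(1,1)$.

\sect{References}
\noindent
{[Ap]} {\sc D.~Applebaum}, Unitary evolutions and horizontal lifts in quantum stochastic
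calculus, {\it Commun. Math. Phys.} {\bf 140} (1991), 63--80.\\[3pt]
{[Be]} {\sc A.~C.~R.~Belton}, Quantum $\Omega$-semimartingales and stochastic evolutions,
{\it J. Funct. Anal.} {\bf 187} (2001), 94--109.\\[3pt]
{[Be-W]} {\sc A.~C.~R.~Belton, S.~J.~Wills}, An algebraic construction of quantum flows
with unbounded generators, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51} (2015),
349--375.\\[3pt]
{[Bh-Si]} {\sc B.~V.~R.~Bhat, K.~B.~Sinha}, Examples of unbounded generators leading to
nonconservative minimal semigroups, {\it in} ``Quantum Probability and Related Topics IX'',
World Scientific, 1994, 89--103.\\[3pt]
{[Bi-Sp]} {\sc P.~Biane, R.~Speicher}, Stochastic calculus with respect to free Brownian
motion and analysis on Wigner space, {\it Probab. Th. Rel. Fields} {\bf 112} (1998),
373--409.\\[3pt]
{[C-Fa]} {\sc A.~M.~Chebotarev, F.~Fagnola}, Sufficient conditions for conservativity of
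minimal quantum dynamical semigroups, {\it J. Funct. Anal.} {\bf 153} (1998),
382--404.\\[3pt]
{[D-G-Si]} {\sc B.~Das, D.~Goswami, K.~B.~Sinha}, A homomorphism theorem and a Trotter
product formula for quantum stochastic flows with unbounded coefficients,
{\it Commun. Math. Phys.} {\bf 330} (2014), 435--467; arXiv:1001.0233.\\[3pt]
{[Et-K]} {\sc S.~N.~Ethier, T.~G.~Kurtz}, ``Markov Processes: Characterization and
Convergence'', Wiley, 1986.\\[3pt]
{[Ev]} {\sc M.~P.~Evans}, Existence of quantum diffusions, {\it Probab. Th. Rel. Fields}
{\bf 81} (1989), 473--483.\\[3pt]
{[Ev-H]} {\sc M.~P.~Evans, R.~L.~Hudson}, Multidimensional quantum diffusions, {\it in}
Lecture Notes in Math. 1303, Springer, 1988, 69--88.\\[3pt]
{[Fa]} {\sc F.~Fagnola}, Quantum Markov semigroups and quantum flows, {\it Proyecciones}
{\bf 18} (1999), no.~3, 1--144.\\[3pt]
{[Fa-Si]} {\sc F.~Fagnola, K.~B.~Sinha}, Quantum flows with unbounded structure maps and
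finite degrees of freedom, {\it J. London Math. Soc.} {\bf 48} (1993), 537--551.\\[3pt]
{[Ho]} {\sc L.~H\"ormander}, ``The Analysis of Linear Partial Differential Operators III'',
Springer, 1985.\\[3pt]
{[H-P]} {\sc R.~L.~Hudson, K.~R.~Parthasarathy}, Quantum It\^o's formula and stochastic
evolutions, {\it Commun. Math. Phys.} {\bf 93} (1984), 301--323.\\[3pt]
{[K-Sp]} {\sc B.~K\"ummerer, R.~Speicher}, Stochastic integration on the Cuntz algebra
${\cal O}_\infty$, {\it J. Funct. Anal.} {\bf 103} (1992), 372--408.\\[3pt]
{[Ku]} {\sc H.~Kunita}, ``Stochastic Flows and Stochastic Differential Equations'',
Cambridge University Press, 1990.\\[3pt]
{[L]} {\sc R.~Lenczewski}, Filtered stochastic calculus, {\it Infin. Dimens. Anal. Quantum
Probab. Relat. Top.} {\bf 4} (2001), 309--346.\\[3pt]
{[P]} {\sc K.~R.~Parthasarathy}, ``An Introduction to Quantum Stochastic Calculus'',
Birkh\"auser, 1992.\\[3pt]
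{[Si-G]} {\sc K.~B.~Sinha, D.~Goswami}, ``Quantum Stochastic Processes and Noncommutative
Geometry'', Cambridge University Press, 2007.\\[3pt]
{[V-Kr]} {\sc A.~Yu.~Veretennikov, N.~V.~Krylov}, On explicit formulas for solutions of
stochastic equations, {\it Math. USSR Sbornik} {\bf 29} (1976), 239--256.
\end{document}
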